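\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb}

\newtheorem*{thm*}{Theorem}
\newtheorem*{prop*}{Proposition}
\newtheorem*{lem*}{Lemma}

\newcommand{\ce}{\mathcal E}
\newcommand{\cC}{\mathcal C}
\newcommand{\cO}{\mathcal O}
\newcommand{\cV}{\mathcal V}
\newcommand{\nt}{\nabla^{\mathcal T}}
\newcommand{\fg}{\mathfrak g}
\newcommand{\Rho}{\mathsf P}
\newcommand{\J}{\mathsf J}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\ph}{\varphi}
\newcommand{\si}{\sigma}
\newcommand{\Ga}{\Gamma}
\newcommand{\Up}{\Upsilon}

\begin{document}
\title[Powers of the Laplacian via curved Casimirs]
{Powers of the Laplacian via Curved Casimirs:\\ Varying the Weight}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{curved Casimir operator, tractor calculus, conformally
  invariant powers of the Laplacian}

\begin{abstract}
  \v Cap, Gover and Sou\v cek obtained conformally invariant squares
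  and cubes of the Laplacian from polynomials in curved Casimir
  operators. We give a short proof of their results in which these
  polynomials are never multiplied out. Treating the conformal weight
  as a variable leads to one product formula for the leading
  coefficient, valid for all powers and all dimensions. Its derivative
  gives the leading coefficient in the exceptional dimensions. We also
  show that the construction of the cube in dimension six, which was
  left undecided, fails on general curved manifolds.
\end{abstract}
\maketitle

\section{Introduction}
Every natural vector bundle over a parabolic geometry carries an
invariant operator $\cC$ of order at most one, the curved Casimir
operator of \cite{CS}. It is triangular with respect to a composition
series of the bundle, with scalars on the diagonal. When two of these
scalars agree, a suitable polynomial in $\cC$ induces an invariant
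operator between irreducible bundles. The difficulty is to decide
whether that operator is nonzero.

For conformal structures this was studied by \v Cap, Gover and
Sou\v cek in \cite{CGS}; see \cite{Navrat} for a later application of
their scheme to Grassmannian geometry. The main result of \cite{CGS}
is that the scheme produces a square of the Laplacian in dimensions
$n\neq 4$ and a cube for $n\neq 4,6,10$. After one factor is removed
from the polynomial, it also produces the square for $n=4$ and the
cube for $n=10$. For the cube with $n=4$, removing a factor works
exactly on locally conformally flat manifolds. For $n=6$ it works on
these manifolds too, and the curved case was left open. The mere
existence of invariant powers of the Laplacian is not the issue here.
It is known from \cite{GJMS}, with tractor formulae in \cite{GP}, and
the absence of a cube in dimension four is proved in \cite{Graham}.

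The proof in \cite{CGS} writes out $\cC$ in components and evaluates
the polynomial case by case. For the cube this is a product of nine
$10\times 10$ matrices of differential operators, followed by further
computations in the exceptional dimensions, and only the outcomes are
reported there. We know of no other proof.

In this note those computations are replaced by two observations, both
of which need the conformal weight to vary. First, on flat space the
iterated tractor $D$ operator produces eigensections of $\cC$, on
which any polynomial in $\cC$ acts by a number. Second, the polynomial
with one factor removed is, up to a constant, the self--adjoint part
of the derivative of the full polynomial with respect to the weight.
This determines all leading coefficients at once and explains the
numbers $4$, $6$ and $10$. Curvature then enters through just two
instances of the Ricci identity, which also settle dimension six.

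Section \ref{2} rederives the general facts from \cite{CS,CGS} that we
need, so no result of \cite{CGS} is assumed. The theorem is stated and
proved in section \ref{3}. The link between iterated $D$ operators and
flat powers of the Laplacian is due to Eastwood and Gover, see
\cite{Gover,GP}. Differentiating a family at a degenerate parameter is
a familiar device, as in Jantzen's filtration \cite{Jantzen} and
Branson's definition of $Q$--curvature \cite{Branson}.

\section{Polynomials in curved Casimir operators}\label{2}

\subsection{Tractors and the $D$ operator}\label{2.1}
Let $(M,[g])$ be a conformal manifold of dimension $n\geq 3$ and
signature $(p,q)$. We follow the abstract index conventions of
\cite{BEG,GP}. For a metric in the class, $\nabla$ is the Levi--Civita
connection, $\Delta=\nabla^a\nabla_a$, and
$[\nabla_a,\nabla_b]v^c=R_{ab}{}^c{}_dv^d$. The Weyl tensor is
$C_{abcd}$, the Rho tensor is $\Rho_{ab}$, and $\J=\Rho^a{}_a$.

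The metric splits the standard tractor bundle $\ce^A$ as
$\ce[1]\oplus\ce_a[1]\oplus\ce[-1]$, and sections are written as
$\si Y+\mu^aZ_a+\rho X$. The only nonzero products for the tractor
metric $h$ are $h(X,Y)=1$ and $h(Z_a,Z_b)=g_{ab}$. The tractor
connection $\nt$ satisfies $\nt_aY=\Rho_{ab}Z^b$. A one--form $\ph$
acts on tractor bundles by the derivation $\ph_aN^a$, where
\begin{equation}\label{N}
  N^aY=-Z^a,\qquad N^aZ_b=\delta^a_bX,\qquad N^aX=0 .
\end{equation}
The $N^a$ commute with each other and are skew for $h$.

We use two standard properties of the tractor $D$ operator, see
section 2 of \cite{GP}: it is conformally invariant, and
$[D_A,D_B]=0$ on conformally flat manifolds. It lowers the weight by
one, and for a flat metric it acts on a tractor field $V$ of weight
$w$ by
\begin{equation}\label{D}
  D_AV=(n+2w-2)(wY_AV+Z_A{}^a\nt_aV)-X_Ag^{ab}\nt_a\nt_bV .
\end{equation}

\subsection{The curved Casimir as a triangular matrix}\label{2.2}
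Let $\cV$ be the tensor product of a tractor bundle and an irreducible
bundle. A metric splits $\cV$ into irreducible bundles, which we call
\emph{slots}. Counting $0$, $1$ and $2$ for each $Y$, $Z$ and $X$
defines the \emph{level} of a slot. The slots of level at least $j$
add up to a subbundle $\cV^j$ which is independent of the metric.

Let $\omega$ be the conformal Cartan connection, with values in
$\fg=\mathfrak{so}(p+1,q+1)=\fg_{-1}\oplus\fg_0\oplus\fg_1$, and put
$\hat A=\omega^{-1}(A)$. On sections, viewed as equivariant functions
on the Cartan bundle, the curved Casimir is
$\cC=\sum_i\hat A^i\hat A_i$, for bases of $\fg$ which are dual under
half the trace form. On the homogeneous model this is the action of
the Casimir element \cite[section 2.4]{CS}. On an irreducible bundle
$W$ of lowest weight $-\nu$ it is the scalar
$\be_W=\langle\nu,\nu+2\rho\rangle$, where
$\rho=(\frac n2,\frac n2-1,\dots)$ \cite[section 3.4]{CS}. For
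$W=S^r_0\ce_a[v+r]$ we have $\nu=(v|r,0,\dots,0)$, so
\begin{equation}\label{beta}
  \be_W=v(v+n)+r(r+n-2).
\end{equation}

\begin{prop*}
  Choose a metric, let $\nabla$ act slot by slot, and let $\be$
  multiply each slot $W$ by $\be_W$. Then on $\Ga(\cV)$ we have
  \begin{equation}\label{C}
    \cC=\be-2N^a\nabla_a+2\Rho_{ab}N^aN^b .
  \end{equation}
\end{prop*}
\begin{proof}
  For $A\in\fg_0\oplus\fg_1$ we have $\hat Af=-A\cdot f$ for
  equivariant $f$, and $[\hat A,\hat B]=\widehat{[A,B]}$ for all $B$.
  Take dual bases $\xi_\ell$ of $\fg_{-1}$ and $\ph^\ell$ of $\fg_1$.
  Then $\cC f$ is $-2\sum_\ell\ph^\ell\cdot\hat\xi_\ell f$ plus the
  action of a fixed element of the enveloping algebra of $\fg_0$. On
  an irreducible bundle only the latter term is present, so it equals
  $\be$. Pulled back to the orthonormal frame bundle, $\omega$ is the
  sum of the soldering form, the Levi--Civita connection and $-\Rho$,
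  see \cite[section 1.6]{book}. Hence $\hat\xi$ acts as
  $\xi^a(\nabla_a-\Rho_{ab}N^b)$.
\end{proof}

We write $\cC_{UW}$ for the matrix entry of $\cC$ from the slot $W$ to
the slot $U$. Off the diagonal, an entry either raises the level by
one and is a covariant derivative, or raises it by two and is
algebraic in $\Rho$.

\subsection{The induced operators}\label{2.3}
Now let $\cV$ be a bundle as above, or a natural subquotient of one,
with a single slot $W_0$ of lowest level. Put $d_W=\be_{W_0}-\be_W$.
A \emph{chain} to $U$ is a sequence $\ga=(W_0,\dots,U)$ of slots of
strictly increasing level, and $\cC_\ga$ is the composition of the
matrix entries along $\ga$.

\begin{lem*}
  Let $L=\prod_{W\neq W_0}(\cC-\be_W)$ and $s\in\Ga(\cV)$. Then $u=Ls$
  depends only on the $W_0$--component $\si$ of $s$, and for each slot
  $U$
  \begin{gather}
    d_Uu_U=\textstyle\sum_{W\neq U}\cC_{UW}u_W,\label{rec}\\
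    u_U=\textstyle\sum_{\ga\text{ to }U}
    \big(\prod_{W\notin\ga}d_W\big)\,\cC_\ga\si.\label{chain}
  \end{gather}
\end{lem*}
\begin{proof}
  Only triangularity will be used, so we may treat the $\be_W$ as
  independent variables. If $\si=0$, the factors of $L$, applied in
  order of increasing level, kill the remaining components one after
  the other. This proves the first claim. Applying it to
  $(\cC-\be_{W_0})s$ gives $(\cC-\be_{W_0})u=0$, which is \eqref{rec}.
  Solving this recursion from $u_{W_0}=(\prod_{W\neq W_0}d_W)\si$
  gives \eqref{chain}.
\end{proof}

Suppose that $d_U=0$ for some $U\neq W_0$. By \eqref{chain}, $u_U$ is
then the only component of $u$ up to the level of $U$ that can be
nonzero. Thus $\si\mapsto u_U$ is conformally invariant. This is the
construction principle of \cite{CGS}.

As an illustration, take their introductory example
$\ce_a[w]\otimes\ce^A$. The tracefree symmetric, trace and skew parts
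of level one have $d_W=2w-2$, $2w+2n-2$ and $2w+2$, and the last slot
has $d_W=4w+2n-4$. By \eqref{N}, the first order entries of $\cC$ are
the three parts of $\si_a\mapsto2\nabla_b\si_a$ and the three
restrictions of $T_{ab}\mapsto-2\nabla^bT_{ab}$. Each is invariant for
the weight at which its source and target have the same eigenvalue.
For $w=1-\frac n2$ the three middle values of $d_W$ are $-n$, $n$ and
$4-n$, and \eqref{chain} gives an operator
$\Ga(\ce_a[2-\frac n2])\to\Ga(\ce_a[-\frac n2])$ with principal part
$4(n-2)(n\Delta\si_a-4\nabla_a\nabla^b\si_b)$.

\section{Powers of the Laplacian}\label{3}
We treat all powers $\Delta^k$ together, and specialise to $k=2,3$
only for the curvature terms in the exceptional dimensions. The
dimension may be even or odd.

\subsection{The polynomials and the result}\label{3.1}
Fix $k\geq1$ and put $\cV_t=S^k_0\ce^A[t-\frac n2]$ for
$t\in\mathbb R$, with curved Casimir $\cC_t$. A metric identifies all
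the $\cV_t$ with each other, and the families of operators below then
become polynomials in $t$.

We view $S^k_0\ce^A$ as the polynomials of degree $k$ in $X,Y,Z$
modulo $2XY+Z^aZ_a$. It has one slot for each pair $i,r\geq0$ with
$i+r\leq k$, formed by the elements $Y^{k-i-r}X^iH(Z)$ with $H$
tracefree symmetric of rank $r$. This slot has level $j=2i+r$ and is
denoted by $W_{j,r}$. Formula \eqref{beta} with $v=t+k-j-\frac n2$
gives its eigenvalue, and the difference from that of $W_{0,0}$, as
\begin{equation}\label{d}
  \begin{aligned}
  \be_{j,r}(t)&=(t+k-j)^2-\tfrac{n^2}4+r(r+n-2),\\
  d_{j,r}(t)&=j(2t+2k-j)-r(r+n-2).
  \end{aligned}
\end{equation}
Let $\pi$ be the projection to the top slot $W_{0,0}$, which is
contraction with $X^k$. Its adjoint $\iota$ is the inclusion of the
bottom slot $W_{2k,0}$. Define
$$
K_t=\prod_{0<j<2k}\big(\cC_t-\be_{j,r}(t)\big),\qquad
L_t=\big(\cC_t-\be_{2k,0}(t)\big)K_t ,
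$$
$$
c(t)=(-4)^k(k!)^2\prod_{0<r<j}d_{j,r}(t),
$$
where the products run over all slots satisfying the stated condition.
Explicitly,
\begin{equation}\label{c}
  c(t)=\begin{cases}
    64\,(6t+4-n)& k=2,\\
    -2304\,(6t+10-n)(8t+8-2n)(10t+6-n)& k=3.
  \end{cases}
\end{equation}
The polynomial used in \cite{CGS} is $L_0$, and $K_0$ is the one with
a factor removed.

We say that an invariant operator on $\Ga(\cV_0)$ \emph{descends} if
it kills $\Ga(\cV^1_0)$ and has values in $\Ga(\cV_0^{2k})$. It then
equals $\iota P\pi$ for a conformally invariant operator
$P:\Ga(\ce[k-\frac n2])\to\Ga(\ce[-k-\frac n2])$. For $k=2,3$, parts
(1)--(3) below are the results of section 3 of \cite{CGS}, with the
constants made explicit. Part (4) answers the question left there.

\begin{thm*}
  Let $(M,[g])$ be a conformal manifold of dimension $n\geq3$.

  \textup{(1)} $L_0$ descends to an operator with principal part
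  $c(0)\Delta^k$. Here $c(0)=-64(n-4)$ for $k=2$, and
  $c(0)=4608(n-4)(n-6)(n-10)$ for $k=3$.

  \textup{(2)} Suppose that $c(0)=0$. Then $K_0$ descends if $M$ is
  locally conformally flat. Whenever $K_0$ descends, $L_0$ vanishes
  and the operator induced by $K_0$ has principal part
  $\frac{1}{2k}c'(0)\Delta^k$. For $k=2,3$ this is nonzero.

  \textup{(3)} For $(k,n)=(2,4)$ and $(3,10)$, $K_0$ always descends.
  For $(k,n)=(3,4)$ it descends only if $M$ is locally conformally
  flat.

  \textup{(4)} For $(k,n)=(3,6)$, $K_0$ does not descend if $g$ is
  Ricci flat and $C_{abcd}C^{abcd}$ is not identically zero.
\end{thm*}

\subsection{The leading coefficients}\label{3.2}
Stars denote formal adjoints for the pairing of $\cV_t$ with
$\cV_{-t}$ given by integrating $h$.

\begin{prop*}
  \textup{(a)} On any manifold, $\cC_{-t}^*=\cC_t$ and
  $4kt\,K_t=L_t-L_{-t}^*$.

  \textup{(b)} On flat space, let $S_t\si\in\Ga(\cV_t)$ be the
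  tracefree part of $(-1)^kD_{A_1}\cdots D_{A_k}\si$, where $\si$ has
  weight $t+k-\frac n2$. Then
  $$
  L_t=c(t)\,S_t\pi\qquad\text{and}\qquad S_0=\iota\Delta^k .
  $$
\end{prop*}
\begin{proof}
  (a) The $N^a$ are skew, commute, and are parallel for $\nabla$, so
  the last two terms of \eqref{C} are formally self--adjoint. The
  metric $h$ pairs $W_{j,r}$ only with $W_{2k-j,r}$, and
  $\be_{j,r}(-t)=\be_{2k-j,r}(t)$. This gives $\cC_{-t}^*=\cC_t$ and
  $L_{-t}^*=(\cC_t-\be_{0,0}(t))K_t$. Subtract this from $L_t$ and use
  $d_{2k,0}(t)=4kt$.

  (b) By \eqref{D}, $X^AD_A$ is multiplication by $w(n+2w-2)$ in
  weight $w$. The $D$'s in $S_t$ act in the weights
  $t+k-j+1-\frac n2$ for $j=1,\dots,k$. Hence $\pi S_t$ is
  multiplication by
  $$
  a(t)=(-2)^k\prod_{j=1}^k(t+k-j+1-\tfrac n2)(t+k-j).
  $$
  The same linear factors occur in \eqref{d}, namely
  $$
  d_{j,j}(t)=2j(t+k-j+1-\tfrac n2),\qquad d_{2j,0}(t)=4j(t+k-j).
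  $$
  The remaining slots of positive level are those with $0<r<j$, so
  $\prod_{j>0}d_{j,r}(t)=a(t)c(t)$.

  On the homogeneous model $S_t$ is equivariant, so it commutes with
  the Casimir element. Flat space is an open subset of that model, and
  therefore $\cC_tS_t=\be_{0,0}(t)S_t$ and $L_tS_t=a(t)c(t)S_t$. For
  any section $s$, the sections $a(t)s$ and $S_t\pi s$ have the same
  top component. Thus Lemma \ref{2.3} gives
  $$
  a(t)L_ts=L_tS_t\pi s=a(t)c(t)S_t\pi s,
  $$
  and we may cancel the nonzero polynomial $a(t)$.

  For the last claim we recall the argument of \cite{GP}. If $t=0$,
  the outermost $D$ acts in weight $1-\frac n2$, so by \eqref{D} the
  tractor $D_{A_1}\cdots D_{A_k}\si$ has $X_{A_1}$ as a factor. Being
  symmetric, it is a multiple of $X_{A_1}\cdots X_{A_k}$. We find the
  coefficient by contracting each index with $Y$. Since $Y$ is
  parallel, \eqref{D} shows that it is $(-\Delta)^k\si$.
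\end{proof}

\begin{proof}[Proof of parts (1) and (2) of the theorem]
  By \eqref{C}, the entry from $W_{0,0}$ to $W_{2k,0}$ of a polynomial
  in $\cC_0$ has order at most $2k$, and its symbol of order $2k$ does
  not involve curvature. So principal parts can be read off on flat
  space.

  Since $d_{2k,0}(0)=0$, Lemma \ref{2.3} shows that $L_0$ descends. On
  flat space $L_0=c(0)\iota\Delta^k\pi$ by (b), which proves (1).

  Now let $c(0)=0$ and put $\dot L=\frac{d}{dt}|_{t=0}L_t$. On flat
  space (b) gives $\dot L=c'(0)\iota\Delta^k\pi$, which is formally
  self--adjoint. Differentiating (a), we obtain
  $$
  K_0=\tfrac1{4k}(\dot L+\dot L^*)
  =\tfrac{1}{2k}c'(0)\,\iota\Delta^k\pi .
  $$
  This gives the principal part, and by conformal invariance it shows
  that $K_0$ descends on locally conformally flat manifolds. If $K_0$
  descends, then $L_0=0$, because $\cC_0-\be_{2k,0}(0)$ kills the
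  bottom slot. Finally, at most one factor in \eqref{c} vanishes at
  $t=0$, so $c'(0)\neq0$ for $k=2,3$.
\end{proof}

That $L_0$ descends followed from triangularity alone, so it remains
true when the first order operator $\cC_0$ is coupled to any
connection. In this sense the operators in (1) are strongly invariant,
as was pointed out in \cite{CGS}.

\subsection{Curvature in the exceptional dimensions}\label{3.3}
It remains to prove (3) and (4). From now on $t=0$. Call a slot with
$0<j<2k$ \emph{resonant} if $d_{j,r}(0)=0$. By \eqref{d} these are
$$
\begin{array}{c|c|c|c|c}
  (k,n)&(2,4)&(3,10)&(3,4)&(3,6)\\ \hline
  \text{resonant slots}&W_{1,1},\,W_{3,1}&W_{3,1}&
  W_{2,2},\,W_{4,2}&W_{1,1},\,W_{5,1}
\end{array}
$$
Let $U$ be the last resonant slot. On $\cV_0/\cV_0^{2k}$, the operator
of Lemma \ref{2.3} is $K_0$. So by \ref{2.3} the $U$--component of
$K_0s$ is a conformally invariant operator $\cO$ applied to
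$\si=\pi s$, and all other components up to that level vanish.

If $\cO=0$, then \eqref{rec} shows inductively that $K_0$ has values
in the bottom slot, as there are no further resonant slots. Since
$K_0^*=K_0$, it then also kills sections of
$\cV_0^1=(\cV_0^{2k})^\perp$. Thus \emph{$K_0$ descends if and only if
$\cO=0$}. In particular, $\cO$ vanishes on flat space by (2).

Write $\partial$ for the tracefree symmetrised covariant derivative
and $\delta$ for the divergence. By $O(p,q)$--equivariance of
\eqref{N}, each first order entry of $\cC_0$ is a constant multiple of
$\partial$ or of $\delta$. Let $\equiv$ denote equality up to terms
containing $\Rho$ or its derivatives, and put
$E_{ab}=C_{acbd}\nabla^c\nabla^d\si$, which is symmetric.

\begin{lem*}
  $\delta\partial^2\si\equiv\frac{n-1}n\partial\Delta\si$ and
  $\delta\partial^3\si\equiv
  \frac n{n+2}\partial^2\Delta\si-\frac43E$.
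\end{lem*}
\begin{proof}
  The Ricci identity gives
  $\nabla^b\nabla_a\nabla_b\si\equiv\nabla_a\Delta\si$, and hence the
  first claim. It also gives
  \begin{align*}
    \nabla^c\nabla_a\nabla_b\nabla_c\si
    &\equiv\nabla_a\nabla_b\Delta\si-E_{ab},\\
    \nabla_c\nabla_a\nabla_b\si
    &\equiv\nabla_a\nabla_b\nabla_c\si-C_{acbd}\nabla^d\si .
  \end{align*}
  As $\nabla^cC_{acbd}\equiv0$ by the Bianchi identity, we get
  $\nabla^c\nabla_c\nabla_a\nabla_b\si\equiv
  \nabla_a\nabla_b\Delta\si-2E_{ab}$. Averaging over the three
  positions of the lower index $c$ yields
  $\nabla^c\nabla_{(a}\nabla_b\nabla_{c)}\si\equiv
  \nabla_a\nabla_b\Delta\si-\frac43E_{ab}$. Now use
  $\partial^3\si\equiv\nabla_{(a}\nabla_b\nabla_{c)}\si-
  \frac3{n+2}g_{(ab}\nabla_{c)}\Delta\si$.
\end{proof}

\begin{proof}[Proof of parts (3) and (4) of the theorem]
  \emph{The cases $(2,4)$ and $(3,10)$.} A chain to $U=W_{3,1}$
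  contributes to \eqref{chain} a multiple of $\partial\Delta\si$ or of
  $\delta\partial^2\si$, or terms with one $\Rho$ and one derivative.
  By the lemma and $\nabla^b\Rho_{ab}=\nabla_a\J$, it follows that
  $\cO\si$ is a linear combination, with universal coefficients, of
  $$
  \nabla_a\Delta\si,\qquad\Rho_{ab}\nabla^b\si,\qquad
  \J\nabla_a\si,\qquad\si\nabla_a\J .
  $$
  The first coefficient is zero because $\cO=0$ on flat space. The
  other terms vanish at any given point $x$ after a standard rescaling
  (cf.~\cite{LP}). Indeed, the Rho tensor of $e^{2\Up}g$ is
  $\Rho_{ab}-\nabla_a\nabla_b\Up$ plus terms quadratic in $d\Up$, and
  we can choose $\Up$ with $d\Up=0$, $\nabla_a\nabla_b\Up=\Rho_{ab}$
  and $\nabla_a\Delta\Up=\nabla_a\J$ at $x$. Since $\cO$ is
  conformally invariant, $\cO=0$.

  \emph{The case $(3,4)$.} By \eqref{N} and \eqref{C}, for $k=3$ we
  have the entries
  \begin{equation}\label{outer}
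    W_{0,0}\xrightarrow{6\partial}W_{1,1}\xrightarrow{4\partial}
    W_{2,2}\xrightarrow{2\partial}W_{3,3}\xrightarrow{-6\delta}
    W_{4,2}\xrightarrow{-4\delta}W_{5,1}.
  \end{equation}
  The chains to $U=W_{4,2}$ which do not involve $\Rho$ give multiples
  of $\partial^2\Delta\si$, $\partial\delta\partial^2\si$ and
  $\delta\partial^3\si$. The last one comes only from the first four
  steps of \eqref{outer}. That chain contains both resonant slots, so
  its coefficient in \eqref{chain} is nonzero. By the lemma,
  $\cO\si\equiv\lambda\partial^2\Delta\si+\mu E$ with $\mu\neq0$, and
  $\lambda=0$ by the flat case.

  Counting $\Rho$ as two derivatives, every omitted term has four
  derivatives in total. So it contains an undifferentiated $\Rho$ or
  at most one derivative of $\si$. Choose the metric with $\Rho(x)=0$,
  and $\si$ with vanishing $1$--jet and Hessian $v_av_b$ at $x$. Then
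  $\cO\si(x)=\mu C_{acbd}v^cv^d$. If this vanishes for all $v$, the
  curvature symmetries force $C_{abcd}(x)=0$. Hence $\cO=0$ implies
  that $M$ is locally conformally flat.

  \emph{The case $(3,6)$.} Let $g$ be Ricci flat, so that $\equiv$ is
  equality and only chains meeting every level contribute. Those which
  pass through $W_{3,1}$ on the way to $U=W_{5,1}$ give multiples of
  $\partial\Delta^2\si$, by the first formula of the lemma. The only
  other one is \eqref{outer}, which again contains both resonant
  slots. As before, the flat case removes $\partial\Delta^2\si$, so
  $\cO\si$ is a nonzero multiple of
  $$
  \nabla^bE_{ab}=C_{acbd}\nabla^b\nabla^d\nabla^c\si
  =-\tfrac12C_{acbd}C^{ecbd}\nabla_e\si .
  $$
  The endomorphism $C_{acbd}C^{ecbd}$ has trace $C_{abcd}C^{abcd}$,
  which proves (4).
\end{proof}

For example, $K_0$ does not descend on the product of a Ricci flat K3
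surface with a flat $2$--torus. So in dimension six, removing a factor
from the polynomial does not produce the critical power of the
Laplacian on general conformal manifolds, although such an operator
exists by \cite{GJMS}.

\end{document}
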